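\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Billiard ball collisions]{An elementary proof of the $n^{cn}$ bound \\
on the number of billiard ball collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that $n$ identical hard balls in $\R^d$
undergo at most $(32n^{3/2})^{4^dn}$ elastic collisions. This implies Burdzy's
bound. The proof uses no Alexandrov geometry.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

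Let $n$ billiard balls of the same mass and radius move in $\R^d$, without walls,
and let their collisions be totally elastic. Burdzy \cite{Bur21} proved that the
number of collisions is at most
\begin{align}\label{eq:burdzy}
1600\left(1000\cdot 32^{5^d}\right)^n n^{((3/2)5^d+9/2)n+3/2}.
\end{align}
We give an elementary proof of this result, with a somewhat smaller bound.

\begin{theorem}\label{th:main}
The balls collide at most $\left(32n^{3/2}\right)^{4^dn}$ times.
\end{theorem}

The quantity in \eqref{eq:burdzy} equals
$1600\cdot1000^n\,n^{(9n+3)/2}\,(32n^{3/2})^{5^dn}$, so Theorem \ref{th:main}
implies Burdzy's theorem for all $n$ and $d$. For fixed $d$, both bounds have
logarithm of order $n\log n$, while the logarithm of the best known lower bound is
of order $n$. We do not narrow this gap. Our aim is to simplify the proof.

The argument in \cite{Bur21} combines an estimate from \cite{BFK98}, proved by
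gluing spaces of non-positive curvature, with a splitting theorem from \cite{BD18}
and a branching construction. We need none of these, and use two observations
instead. The first concerns \emph{rounds}, that is, stretches of time in which
every pair of balls that collides at all does so at least once. Two consecutive
rounds always carry a definite fraction of the total impulse, so there cannot be
many rounds. The second concerns the \emph{shape} of the configuration, that is,
the configuration rescaled to have norm 1. The shape travels a distance of at most
$\pi$. While it is nearly constant, either the balls form two groups that do not
interact, or only $O(n)$ pairs collide.

Section \ref{se:review} describes earlier work and what we take from it. The model
is set up in Section \ref{se:notation}, and Theorem \ref{th:main} is proved in
Section \ref{se:proof}.

\section{Hard ball collisions---historical review}\label{se:review}

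Vaserstein \cite{Vas79} and Galperin \cite{Gal81}, answering a question of Sinai,
showed that finitely many balls collide only finitely many times. Other proofs are
in \cite{Ill89,BD18}. Burago, Ferleger and Kononenko \cite{BFK98} found the first
bound that does not depend on the initial conditions. For identical balls it is
\begin{align}\label{eq:bfk}
\left(32n^{3/2}\right)^{n^2}.
\end{align}
They view a trajectory as a geodesic in a CAT(0) space; see \cite{AKP19} for a
textbook account. Burdzy \cite{Bur21} lowered the exponent from $n^2$ to a multiple
of $n$, and we know of no later improvement or simplification. Estimates that are
polynomial in $n$ are available when collisions are weighted by their strength
\cite{Ser20}.

As for lower bounds, there are examples with more than $n^3/27$ collisions for
$d\geq2$ \cite{BD19}. Examples with at least $2^{\lfloor n/2\rfloor}$ collisions
were constructed in \cite{BI21} for $d\geq3$, and in \cite{Qiu26} for $d=2$.

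Our proof quotes no results, but it borrows several ideas. The function in Step 1
is a form of the virial functional of Illner \cite{Ill89}; see
\cite[Sect.~3]{Den16}. Comparing the trajectory with a configuration in which all
colliding pairs overlap goes back to \cite{BFK98}. Barinov and Ivanov
\cite[Sect.~3]{BaI26} make such a comparison without CAT(0) geometry, in order to
prove local finiteness. The induction on the number of colliding pairs in Step 3
also comes from \cite{BFK98}. The monotone angle in Step 4 is that of
\cite[Sect.~4]{BD18}. The plan of cutting time into intervals on which the family
either splits or has $O(n)$ colliding pairs, and the volume count of these pairs,
are due to Burdzy \cite{Bur21}. To our knowledge, the impulse estimate in Step 2
and the closest-pair argument in Step 5 are new.

\section{Assumptions and notation}\label{se:notation}

The $k$-th ball has center $x^k(t)\in\R^d$ and velocity $v^k(t)$. We collect these
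in the vectors $\bx(t)=(x^1(t),\dots,x^n(t))$ and $\bv(t)=(v^1(t),\dots,v^n(t))$ in
$\R^{dn}$. For $\bz=(z^1,\dots,z^n)\in\R^{dn}$ and a pair of indices $e=\{j,k\}$,
let $|\bz|_e=|z^j-z^k|$. This is a seminorm, and $|\bz|_e\leq\sqrt2\,|\bz|$.

We use the standard assumptions, as in \cite{BD18,Bur21}.

\smallskip
(A1) The masses are equal and the radii are 1. Thus $|\bx(t)|_e\geq2$ for all $e$
and $t$.

(A2) No ball takes part in two collisions at the same moment, although disjoint
pairs may collide simultaneously. Collision times do not accumulate.

(A3) The center of mass rests at the origin. This can be arranged by a change of
inertial frame, which does not affect the collisions.
\smallskip

The last sentence of (A2) holds automatically if no ball ever touches two others
at once. Indeed, near a given time only the pairs that touch at that time can
collide, these pairs are disjoint, and two balls left to themselves collide at most
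once.

Velocities are constant between collisions. If balls $j$ and $k$ collide at time
$t$, then $\nu=(x^j(t)-x^k(t))/2$ is a unit vector and
\begin{align}\label{eq:law}
v^j(t+)=v^j(t-)+\lambda\nu,\qquad v^k(t+)=v^k(t-)-\lambda\nu,
\end{align}
where $\lambda=(v^k(t-)-v^j(t-))\cdot\nu>0$. We call $\lambda$ the \emph{impulse}
of the collision. The energy $|\bv|^2$ is conserved.

Let $\mu(S)$ be the sum of the impulses of all collisions at times in a set $S$,
and write $\mu(t)=\mu(\{t\})$. By \eqref{eq:law}, a collision of the pair
$e=\{j,k\}$ contributes
$\lambda(2-\nu\cdot(z^j-z^k))\geq\lambda(2-|\bz|_e)$ to the jump of
$(\bx-\bz)\cdot\bv$. Hence, if $|\bz|_e\leq2-\eta$ for every pair $e$ that collides
at time $t$, then
\begin{align}\label{eq:jump}
(\bx(t)-\bz)\cdot(\bv(t+)-\bv(t-))\geq\eta\,\mu(t).
\end{align}

Throughout, $I$ is a bounded open time interval with finitely many collisions. Let
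$G(I)$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs that collide in
$I$. Let $L(I)$ be the number of straight segments of the path $\bx$ on $I$, that
is, the number of collision times in $I$ plus one. If finitely many points cut $I$
into open intervals $I_1,\dots,I_M$, then
\begin{align}\label{eq:cut}
L(I)\leq L(I_1)+\dots+L(I_M).
\end{align}

\section{Proof of the main theorem}\label{se:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Steps 1--3 bound $L(I)$ when $|\bx|$ is bounded and few pairs collide. Steps 4--6
reduce the theorem to that case.

\medskip
\emph{Step 1}.
Let $a\in I$ and $g>0$, and suppose that $|\bx(a)|_e\leq2+g$ for every edge $e$ of
$G(I)$. We will show that
\begin{align}\label{eq:virial}
\sum_{t\in I}|t-a|\,\mu(t)\leq g\,|\bx(a)|^2.
\end{align}

Put $\eta=g/(1+g)$ and $\bz=(1-\eta)\bx(a)$. Then
$|\bz|_e\leq(2+g)/(1+g)=2-\eta$ for every edge $e$. The function
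\begin{align*}
Q(t)=|\bx(t)-\bz-(t-a)\bv(t)|^2
\end{align*}
is constant between collisions, and $Q(a\pm)=\eta^2|\bx(a)|^2$. Since $|\bv|$ is
conserved, its jump at a collision time $t$ is
\begin{align*}
Q(t+)-Q(t-)=-2(t-a)\,(\bx(t)-\bz)\cdot(\bv(t+)-\bv(t-)).
\end{align*}
By \eqref{eq:jump}, as we move away from $a$ in either direction, $Q$ drops by at
least $2\eta|t-a|\mu(t)$ at each collision time $t$. Since $Q\geq0$, the drops on
each side of $a$ add up to at most $\eta^2|\bx(a)|^2$. So the sum in
\eqref{eq:virial} is at most $\eta|\bx(a)|^2\leq g|\bx(a)|^2$.

\medskip
\emph{Step 2}.
Suppose that $G(I)$ has an edge. Call an interval $(p,q]\subset I$ a \emph{round}
if every edge of $G(I)$ collides in it. We claim that if $(p,a]$ and $(a,q]$ are
rounds and $J=(p,q]$, then
\begin{align}\label{eq:share}
\mu(I)\leq\left(1+|\bx(a)|^2\right)\mu(J).
\end{align}

Let $\ell=\min(a-p,q-a)$. Fix an edge $e$ and let $\rho(t)=|\bx(t)|_e$. The pair
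$e$ has consecutive collisions at some times $s_1\in(p,a]$ and $s_2\in(a,q]$. At
these times $\rho$ takes its least possible value 2, so
$\rho'(s_1+)\geq0\geq\rho'(s_2-)$. Between collisions, $\rho$ is the norm of an
affine function, so $\rho'$ is non-decreasing. A collision in $(s_1,s_2)$ involves
at most one ball of $e$, so it changes $\rho'$ by at most its impulse. Thus the
total decrease of $\rho'$ on $(s_1,s_2)$ is at most $\mu(J)$. Comparing with the
two endpoints, we get $-\mu(J)\leq\rho'\leq\mu(J)$ on $(s_1,s_2)$. Therefore
\begin{align*}
|\bx(a)|_e\leq2+\min(a-s_1,s_2-a)\,\mu(J)\leq2+\ell\mu(J).
\end{align*}
We may now apply Step 1 with $g=\ell\mu(J)>0$. Every $t\in I\setminus J$ satisfies
$|t-a|\geq\ell$, so
\begin{align*}
\ell\,\mu(I\setminus J)\leq\sum_{t\in I}|t-a|\,\mu(t)\leq\ell\,\mu(J)\,|\bx(a)|^2.
\end{align*}
Dividing by $\ell$ gives \eqref{eq:share}.

\medskip
\emph{Step 3}.
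Suppose that $|\bx(t)|\leq R$ at all collision times $t\in I$, and that $G(I)$ has
at most $m$ edges. We will prove by induction on $m$ that
\begin{align}\label{eq:local}
L(I)\leq(2R^2+4)^m.
\end{align}

If $G(I)$ has no edges then $L(I)=1$. Otherwise, let $u_0$ be the left endpoint of
$I$, and let $u_i$ be the first time such that $(u_{i-1},u_i]$ is a round, for as
long as such a time exists. This yields collision times $u_1<\dots<u_k$ in $I$.
Apply \eqref{eq:share} with $a=u_i$ and $J=(u_{i-1},u_{i+1}]$, and sum over
$1\leq i\leq k-1$. No point lies in more than two of these intervals $J$, so
\begin{align*}
(k-1)\,\mu(I)\leq2(1+R^2)\,\mu(I).
\end{align*}
Hence the times $u_1,\dots,u_k$ cut $I$ into $k+1\leq2R^2+4$ open intervals. By
construction, in each of them some edge of $G(I)$ does not collide. Now
\eqref{eq:local} follows from \eqref{eq:cut} and the induction hypothesis.

\medskip
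\emph{Step 4}.
Let $n\geq2$, so that $\bx(t)\neq0$. We will show that the \emph{shape}
$\by(t)=\bx(t)/|\bx(t)|$ traces a curve of length at most $\pi$.

We may assume that $\bv\neq0$. Let $\alpha(t)\in[0,\pi]$ be the angle between
$\bx(t)$ and $\bv(t)$. If there are no collisions in $[s,t]$, then the (possibly
degenerate) triangle with vertices $0,\bx(s),\bx(t)$ has angles $\pi-\alpha(s)$ at
$\bx(s)$ and $\alpha(t)$ at $\bx(t)$. So its angle at $0$, which is the length of
$\by$ on $[s,t]$, equals $\alpha(s)-\alpha(t)$. At a collision, $\bx\cdot\bv$
increases, by \eqref{eq:jump} with $\bz=0$ and $\eta=2$, while $|\bx|$ and $|\bv|$
do not change. So $\alpha$ decreases there too. Hence the length of $\by$ is at most
the total decrease of $\alpha$, which is at most $\pi$.

Put $A=32n^{3/2}$ and $\varepsilon=1/(9n^{3/2})$. It follows that $I$ can be cut
into at most $\lceil\pi/\varepsilon\rceil\leq A$ open intervals, on each of which
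$\by$ has length at most $\varepsilon$.

\medskip
\emph{Step 5}.
Let $J$ be one of these intervals, and suppose that $G(J)$ is connected. We will
show that
\begin{align}\label{eq:connected}
L(J)\leq A^{(4^d-1)n}.
\end{align}

Let $a\in J$ be any collision time, and let $f$ be a pair that collides at time
$a$. Let $e$ be any edge of $G(J)$, colliding at time $t\in J$. A colliding pair is
a closest pair, so $|\by(t)|_e\leq|\by(t)|_f$. Since
$|\by(t)-\by(a)|\leq\varepsilon$, this gives
$|\by(a)|_e\leq|\by(a)|_f+2\sqrt2\,\varepsilon$. Multiplying by $|\bx(a)|$, we
obtain
\begin{align*}
|\bx(a)|_e\leq D:=2+\frac{|\bx(a)|}{3n^{3/2}}\qquad
\text{for every edge $e$ of $G(J)$.}
\end{align*}
As $G(J)$ is connected, any two centers are within distance $nD$ of each other at
time $a$. By (A3), every center is then within distance $nD$ of the origin. Thus
$|\bx(a)|\leq n^{3/2}D=2n^{3/2}+|\bx(a)|/3$, and so
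\begin{align*}
|\bx(a)|\leq3n^{3/2}\qquad\text{and}\qquad D\leq3.
\end{align*}

At time $a$, therefore, the $k$-th ball and all its neighbors in $G(J)$ lie inside
the ball of radius 4 about $x^k(a)$. Comparing volumes, we see that every vertex of
$G(J)$ has degree at most $4^d-1$. So $G(J)$ has $m\leq(4^d-1)n/2$ edges. Since $a$
was an arbitrary collision time in $J$, Step 3 applies to $J$ with $R=3n^{3/2}$.
This proves \eqref{eq:connected}, because $2R^2+4\leq A^2$.

\medskip
\emph{Step 6}.
We prove by induction on $n$ that, for every system of $n$ balls evolving on an
interval $I$,
\begin{align}\label{eq:global}
L(I)\leq A^{4^dn-1},\qquad A=32n^{3/2}.
\end{align}

If $n=1$ then $L(I)=1$. Let $n\geq2$, and let $J$ be one of the intervals from
Step 4. If $G(J)$ is connected, then $L(J)\leq A^{4^dn-2}$ by \eqref{eq:connected}.
If not, the balls form two non-empty groups that do not collide with each other in
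$J$. On $J$, each group is a system of fewer than $n$ balls, which satisfies (A3)
in its own inertial frame. The induction hypothesis gives
\begin{align*}
L(J)\leq2A^{4^d(n-1)-1}\leq A^{4^dn-2}.
\end{align*}
There are at most $A$ intervals $J$, so \eqref{eq:global} follows from
\eqref{eq:cut}.

Finally, at most $n/2\leq A$ collisions occur at any one time. So every bounded
time interval contains at most $A^{4^dn}$ collisions, and the same is then true of
the whole time axis.
\end{proof}

\begin{remark}
(i) For $n\geq2$, the number $4^d$ in Steps 5 and 6 can be replaced with the total
number of balls, since every degree is smaller than that number. So the same
argument proves \eqref{eq:bfk} for identical balls.

(ii) The inductions in Steps 3 and 6 have $O(n)$ stages for fixed $d$, and each
stage costs a power of $n$. Improving the constants in the argument would therefore
not change the order $n\log n$ of the logarithm of the bound.
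\end{remark}

\end{document}
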